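\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{letthm}{Theorem}
\renewcommand{\theletthm}{\Alph{letthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}

\title[Recursion relations for attraction rates in higher dimensions]{Recursion relations for attraction rates of superattracting germs in higher dimensions}
\author{Claude}
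\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon(\C^d,0)\to(\C^d,0)$ be a dominant superattracting germ. We prove that the attraction rates of its iterates eventually satisfy an integral linear recursion relation, of order at most $d$ after passing to an iterate, provided no power of the asymptotic attraction rate has degree less than $d-1$ over $\Q$. This condition is empty for $d=2$, where the result is due to Gignac and Ruggiero, and the bound $d-1$ is optimal for every $d\geq3$. Without any arithmetic condition, we prove that the entire sequence of attraction rates is determined by a finite jet of $f$.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a holomorphic germ $f\colon(\C^d,0)\to(\C^d,0)$ which is \emph{dominant}, meaning that its Jacobian determinant $J_f$ is not identically zero. Its \emph{attraction rate} $c(f)$ is the least degree of a nonzero term in its Taylor series. Since $c(f^{n+m})\geq c(f^n)c(f^m)$, the \emph{asymptotic attraction rate}
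\[
c_\infty=\lim_{n\to\infty}c(f^n)^{1/n}=\sup_{n\geq1}c(f^n)^{1/n}
\]
exists. We call $f$ \emph{superattracting} if $c_\infty>1$.

In dimension two the sequence $c(f^n)$ is well understood. Favre and Jonsson \cite{FJ} proved that $c_\infty$ is an algebraic integer of degree at most two. Gignac and Ruggiero \cite[Theorem A]{GR14} then proved that $c(f^n)$ eventually satisfies an integral linear recursion relation, of order at most two for a suitable iterate of $f$; a special case had been treated in \cite{CAR}. They later extended this to normal surface singularities, apart from irrational rotations at cusps \cite{GR21}. Shibata \cite{Shi} has recently shown that the statement fails in positive characteristic. All of these works concern surfaces, where the relevant spaces of valuations are one-dimensional. Our main result extends the theorem of Gignac and Ruggiero to every dimension.

\begin{letthm}\label{thmA}
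Let $f\colon(\C^d,0)\to(\C^d,0)$, $d\geq2$, be a dominant superattracting germ such that
\begin{equation}\label{star}
[\Q(c_\infty^n):\Q]\geq d-1\quad\text{for all }n\geq1.\tag{$*$}
\end{equation}
Then $c(f^n)$ satisfies an integral linear recursion relation for all large $n$. For a suitable iterate of $f$, there is such a relation of order at most $d$.
\end{letthm}

For $d=2$ condition \eqref{star} always holds, and the statement is exactly \cite[Theorem A]{GR14}, which we do not reprove. For $d=3$ the condition says that no power of $c_\infty$ is rational. Nothing is assumed about the critical set of $f$, and $f$ need not be finite. Theorem~\ref{thm:precise} gives the characteristic polynomial of the relation. It also covers other sequences, such as the multiplicities at $0$ of the iterated pullbacks of a hypersurface.

As we will see in Theorem~\ref{thmC}, there may be no recursion relation when \eqref{star} fails. Even so, the sequence is always determined by a finite amount of data.

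\begin{letthm}\label{thmB}
For every dominant superattracting germ $f\colon(\C^d,0)\to(\C^d,0)$ there is an integer $N$ with the following property. If $g-f$ vanishes to order at least $N$ at $0$, then $c(g^n)=c(f^n)$ for all $n\geq1$. In fact, $g^n$ and $f^n$ have the same homogeneous part of lowest degree.
\end{letthm}

The point is that $N$ does not depend on $n$. Every sequence of attraction rates therefore comes from a polynomial map. Such a map is defined over a finitely generated field, so only countably many sequences occur.

Our last result shows that the bound in \eqref{star} cannot be lowered. Recall that a \emph{Perron number} is a real algebraic integer $\lambda>1$ whose other conjugates have modulus less than $\lambda$. All powers of a Perron number have the same degree.

\begin{letthm}\label{thmC}
Let $\lambda$ be a Perron number of degree at most $d-2$. For every large $m$ there is a finite superattracting polynomial germ $f\colon(\C^d,0)\to(\C^d,0)$ with $c_\infty=\lambda^m$ such that, for every $q\geq1$, the sequence $(c(f^{qn}))_n$ does not eventually satisfy any linear recursion relation.
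\end{letthm}

Thus, for a Perron number $\lambda$, the theorem of Gignac and Ruggiero holds for all $d$-dimensional germs whose asymptotic attraction rate is a power of $\lambda$ \emph{if and only if} $\deg\lambda\geq d-1$. We do not determine the finer asymptotics of $c(f^n)$ when \eqref{star} fails. In particular, we do not prove that $c(f^n)/c_\infty^n$ is then asymptotically periodic.

The plan for Theorem~\ref{thmA} is that of \cite{FJ,GR14}: find an eigenvaluation, show by a connectedness argument that it is globally attracting, and compute near it. (For eigenvaluations at infinity in higher dimensions, see \cite{DF}.) In place of the valuative tree we use the deformation of a valuation by polydiscs, which goes back to Berkovich \cite{Ber}. This provides paths that remain equicontinuous under iteration for Thompson's metric, whose projective version is the angular distance of \cite{GR21}. The main new step is to show that the limits of these paths are constant up to scaling. A nonconstant path contains valuations of large rational rank, and we exclude those by Abhyankar's inequality and the Jacobian formula. Theorem~\ref{thmB} combines the homotopy method of singularity theory with a discrete maximum principle. The examples for Theorem~\ref{thmC} use irrational rotations in monomial maps, an idea of Hasselblatt and Propp \cite{HP} developed by Bedford and Kim \cite{BK}. Convergence of power series is never used, so germs may be formal throughout.

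The article is organized as follows. We introduce the valuation space in \S1 and construct an eigenvaluation in \S2. In \S3 we describe the valuations near it, and in \S4 we prove that it is globally attracting under \eqref{star}. Theorem~\ref{thmB} is proved in \S5, which depends only on \S1 and \S2, and Theorem~\ref{thmA} in \S6. The examples are in \S7.

\section{The valuation space}

\subsection{Definition, order and topologies}
Let $R=\C\llbracket x_1,\dots,x_d\rrbracket$, with maximal ideal $\mm$.

\begin{defi}
We denote by $\V$ the set of maps $\nu\colon R\to[0,+\infty]$ such that $\nu(0)=+\infty$, $\nu|_{\C^*}=0$,
\[
\nu(\phi\psi)=\nu(\phi)+\nu(\psi),\qquad \nu(\phi+\psi)\geq\min\{\nu(\phi),\nu(\psi)\},
\]
and $0<\nu(\mm)<\infty$. Here $\nu(\fa)$ is the minimum of $\nu$ on the ideal $\fa$, or equivalently on a set of generators of $\fa$. The prime ideal $\{\nu=+\infty\}$ is the \emph{kernel} of $\nu$. If it is zero, we call $\nu$ a \emph{valuation} and extend it to $\operatorname{Frac}R$.
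\end{defi}

We order $\V$ pointwise. If $\ord_0$ is the $\mm$-adic valuation, then $\nu\geq\nu(\mm)\ord_0$ for all $\nu$. Hence every finite value of $\nu$ is attained on a polynomial. The \emph{weak topology} is that of pointwise convergence. The sets $\{a\leq\nu(\mm)\leq b\}$ with $0<a\leq b<\infty$ are weakly compact. We also use \emph{Thompson's metric}
\[
\rho(\nu,\nu')=\inf\{\log C: C\geq1,\ C^{-1}\nu'\leq\nu\leq C\nu'\}\in[0,+\infty].
\]
An inequality $\rho(\nu,\nu')\leq\varepsilon$ passes to weak limits, and every weak neighborhood of $\nu$ contains a $\rho$-ball around $\nu$.

\subsection{Thickening}
The next quantity plays the role that thinness has in dimension two.

\begin{defi}
For $\nu\in\V$, let $\tau(\nu)\in(0,+\infty]$ be the least $s$ such that $\nu(\phi)\leq\nu(\partial_i\phi)+s$ for all $\phi\in R$ and $1\leq i\leq d$. For $s>0$ set
\[
H_s\nu(\phi)=\min_{\alpha\in\N^d}\{\nu(\partial^\alpha\phi)+s|\alpha|\}.
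\]
\end{defi}

The condition $\tau\leq s$ is weakly closed, and $\tau(\ord_0)=1$. Some derivative of order $\ord_0(\phi)$ of a nonzero $\phi$ is a unit, so
\begin{equation}\label{eq:izumi}
\nu(\mm)\ord_0\leq\nu\leq\tau(\nu)\ord_0\qquad\text{if }\tau(\nu)<\infty.
\end{equation}
The function $H_s\nu$ belongs to $\V$. Indeed, it is the composition of the ring homomorphism $\phi(x)\mapsto\phi(x+y)$ with the Gauss extension of $\nu$ to $R\llbracket y_1,\dots,y_d\rrbracket$ that gives each $y_i$ weight $s$.

\begin{lem}\label{lem:H}
The map $(s,\nu)\mapsto H_s\nu$ is weakly continuous, increasing in both variables, and jointly homogeneous of degree one. Moreover:
\begin{enumerate}
\item $H_s\nu\leq\nu$ and $\tau(H_s\nu)\leq s$;
\item $H_s\nu=\nu$ for $s\geq\tau(\nu)$, and $H_s\nu=s\ord_0$ for $s\leq\nu(\mm)$;
\item $\min\{H_s\nu(\phi),s\}=\min\{\nu(\phi),s\}$ for all $\phi$;
\item $\rho(H_s\nu,H_{s'}\nu)\leq|\log(s/s')|$.
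\end{enumerate}
\end{lem}

\begin{proof}
For $\phi\neq0$, only the finitely many $\alpha$ with $|\alpha|\leq\ord_0(\phi)$ matter in the minimum, which gives continuity. If $s\leq\nu(\mm)$, then $H_s\nu(\mm)=s$, so the second half of (2) follows from (1) and \eqref{eq:izumi}. The other assertions can be read off from the definition.
\end{proof}

\subsection{Valuations of maximal rank}
The \emph{rational rank} of $\nu$ is the dimension of the $\Q$-span of its finite values. We will use Abhyankar's theorem \cite[Theorem 1]{Abh} in the following form. Let $\nu\in\V$ have kernel $\pp$. The sum of its rational rank and the transcendence degree over $\C$ of its residue field is at most $\dim R/\pp$. If equality holds, the residue field is finitely generated over $\C$.

The next lemma is a well-known description of the log discrepancy (see \cite{JM}) in the only case we need. We write $\Jac$ for the Jacobian determinant.

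\begin{lem}\label{lem:A}
Let $\nu\in\V$ be a valuation of rational rank $d$. The number
\[
A(\nu)=\sum_{i=1}^d\nu(\psi_i)-\nu(\Jac(\psi_1,\dots,\psi_d))
\]
is the same for all $\psi_1,\dots,\psi_d\in R\smallsetminus\{0\}$ with $\Q$-linearly independent values. It is finite, and $0\leq A(\nu)\leq d\,\tau(\nu)$.
\end{lem}

\begin{proof}
By truncation it suffices to consider polynomials. Let $\psi$ be such a tuple, and let $\phi$ be any $d$-tuple of nonzero polynomials. Take a log resolution of $\prod\phi_i\psi_i$ over $\mathbb{A}^d$. At the center of $\nu$, each $\phi_i$ and $\psi_i$ is a unit times a monomial in local equations $y_j$ of the boundary components. As the $\nu(\psi_i)$ are independent, there are $d$ such components, and the exponent matrix of $\psi$ is invertible. So $\bigwedge d\psi_i/\psi_i$ is a unit times $\bigwedge dy_j/y_j$, while $\bigwedge d\phi_i/\phi_i$ is a regular multiple of that form. Hence
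\[
\sum\nu(\phi_i)-\nu(\Jac\phi)\leq\sum\nu(\psi_i)-\nu(\Jac\psi).
\]
Independence of $\psi$ follows by symmetry, and the choice $\phi_i=x_i$ gives the lower bound. The upper bound comes from expanding the determinant.
\end{proof}

\section{Dynamics on the valuation space}

Fix a dominant superattracting germ $f$ and write $\lambda=c_\infty$. Set $f_*\nu(\phi)=\nu(\phi\circ f)$, so that $c(f^n)=f^n_*\ord_0(\mm)$. The operator $f_*$ is increasing, homogeneous and weakly continuous. In particular, it does not increase $\rho$-distances. By Cramer's rule, $J_f\cdot(\partial_i\phi)\circ f$ lies in the ideal generated by the $\partial_j(\phi\circ f)$. Therefore
\begin{equation}\label{eq:tau}
\tau(f_*\nu)\leq\tau(\nu)+\nu(J_f).
\end{equation}
So $f_*$ preserves the set $\{\tau<\infty\}$. By \eqref{eq:izumi} we have $f_*\ord_0\leq C\ord_0$ for some $C$, and hence $\lambda<\infty$.

Put $T=\lambda^{-1}f_*$. For an integer $\kappa\geq1$ and a valuation $\nu$, we also consider
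\[
S_\kappa\nu=H_{\kappa\nu(\mm)}(f_*\nu).
\]
One may think of $S_\kappa$ as the action of $f$ perturbed by generic terms of order $\kappa$. It is again increasing, homogeneous and weakly continuous, and $S_\kappa\nu\leq f_*\nu$.

The following counterpart of \cite[Theorem 4.2]{FJ} is the starting point for both Theorem~\ref{thmA} and Theorem~\ref{thmB}. Its proof uses monotone iteration, a standard device of nonlinear Perron--Frobenius theory \cite{LN}, and a variant of the value group argument of \cite[\S8.5]{Jon}.

\begin{thm}\label{thm:eigen}
There exist an integer $\kappa\geq1$ and $\mu,\nu_\star\in\V$, with $\tau(\mu)<\infty$ and $\nu_\star(\mm)=1$, such that
\begin{enumerate}
\item $S_\kappa^n\ord_0(\mm)\geq\lambda^n/\kappa$ for all $n\geq0$;
\item the sequence $T^n\mu$ increases to $\nu_\star$. In particular, $f_*\nu_\star=\lambda\nu_\star$.
\end{enumerate}
\end{thm}

\begin{proof}
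\textbf{Step 1: the growth rate of $S_\kappa$.}
Fix $\kappa$, and write $S=S_\kappa$ and $b_n=S^n\ord_0(\mm)$. The sequence $b_n$ is nondecreasing, so $\tau(S^n\ord_0)\leq\kappa b_n$. By \eqref{eq:izumi},
\[
b_n\ord_0\leq S^n\ord_0\leq\kappa b_n\ord_0.
\]
Applying $S^m$ gives $b_nb_m\leq b_{n+m}\leq\kappa b_nb_m$. Thus $\theta=\theta_\kappa=\lim b_n^{1/n}$ lies in $[1,\lambda]$ and satisfies
\begin{equation}\label{eq:bn}
\theta^n/\kappa\leq b_n\leq\theta^n.
\end{equation}
Lemma~\ref{lem:H}(3) shows by induction that $\min\{S^n\ord_0,\kappa\}=\min\{f^n_*\ord_0,\kappa\}$ as functions on $R$. So $b_n=c(f^n)$ whenever $\kappa>c(f^n)$. It follows that $\theta_\kappa\to\lambda$ as $\kappa\to\infty$.

\smallskip
\textbf{Step 2: an eigenvector for $S_\kappa$.}
Let $U=\theta^{-1}S$ and $u_n=U^n\ord_0$. Then $\tau(u_n)\leq\kappa$ and $\kappa^{-1}\ord_0\leq u_n\leq\kappa\ord_0$. Define $w_0=\kappa\ord_0$ and $w_{n+1}=H_\kappa Uw_n$. Since $w_1\leq w_0$, this sequence decreases. Since $H_\kappa u_n=u_n$, we have $w_n\geq u_n$ for all $n$. So $w_n$ has a limit $w\in\V$, and the inequalities $w_{n+1}\leq Uw_n$ give $w\leq Uw$.

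The sequence $U^nw$ therefore increases, and $U^nw\leq\kappa u_n\leq\kappa^2\ord_0$. Its limit $\mu_\kappa$ satisfies $S\mu_\kappa=\theta\mu_\kappa$, and so $\tau(\mu_\kappa)<\infty$. We rescale to have $\mu_\kappa(\mm)=1$.

\smallskip
\textbf{Step 3: the numbers $\theta_\kappa$ form a finite set.}
The semigroup $\Sigma=\mu_\kappa(R\smallsetminus\{0\})$ contains $1$, and the equation $S\mu_\kappa=\theta\mu_\kappa$ shows that $\theta\Sigma\subseteq\Sigma$. Elements of $R$ with distinct values at most $t$ are linearly independent modulo $\mm^{\lfloor t\rfloor+1}$. Hence
\[
\#(\Sigma\cap[0,t])\leq(t+1)^d.
\]
This forces $1,\theta,\dots,\theta^d$ to be linearly dependent over $\Q$.

Now fix an integer $B>\lambda^d$. The $B^n$ sums $\sum_{j<n}a_j\theta^j$ with $a_j\in\{0,\dots,B-1\}$ lie in $\Sigma\cap[0,Bn\lambda^n]$, so two of them coincide when $n$ is large. Thus $\theta$ is a root of a nonzero integer polynomial whose coefficients have modulus less than $B$. The primitive minimal polynomial of $\theta$ then has degree at most $d$, leading coefficient of modulus less than $B$, and roots of modulus at most $B$. There are finitely many such polynomials, and $B$ does not depend on $\kappa$.

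\smallskip
\textbf{Step 4: conclusion.}
By Steps 1 and 3, $\theta_\kappa=\lambda$ for large $\kappa$, and \eqref{eq:bn} gives (1). For $\mu=\mu_\kappa$ we have $f_*\mu\geq S\mu=\lambda\mu$, so $T^n\mu$ increases. Also $T^n\mu(\mm)\leq\tau(\mu)c(f^n)/\lambda^n\leq\tau(\mu)$. The limit $\nu_\star$ is therefore in $\V$, and we rescale $\mu$ once more to get $\nu_\star(\mm)=1$.
\end{proof}

We call $\nu_\star$ the \emph{eigenvaluation}, although its kernel $\pp$ may be nonzero. Note that $\phi\in\pp$ if and only if $\phi\circ f\in\pp$. Since $\rho(\mu,\ord_0)<\infty$, we also have
\begin{equation}\label{eq:dich}
\lambda^{-n}\ord_0(\phi\circ f^n)\ \text{ is bounded if }\phi\notin\pp,\text{ and tends to }+\infty\text{ if }\phi\in\pp.
\end{equation}

\section{Valuations near the eigenvaluation}

In this section and the next we assume that $d\geq3$ and that \eqref{star} holds.

\subsection{The value group}
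Let $\Gamma\subset\R$ be the $\Q$-span of the finite values of $\nu_\star$, and let $r=\dim_\Q\Gamma\leq d$. Since $\lambda\Gamma\subseteq\Gamma$, the number $\lambda$ is algebraic and its degree divides $r$. As $2(d-1)>d$ and $1\in\Gamma$, we conclude that
\[
\Gamma=\Q(\lambda),\qquad r=\deg\lambda\in\{d-1,d\}.
\]

Let $P$ be the monic minimal polynomial of $\lambda$. A theorem of Ferguson \cite{Fer} states that an irreducible integer polynomial with exactly $j$ roots on a circle centered at $0$, one of them real, is a polynomial in $X^j$. Apply this to the circle of radius $\lambda$. If $j\geq2$, then $\deg\lambda^j\leq d/2<d-1$, contrary to \eqref{star}. Hence \emph{$\lambda$ is the only root of $P$ of modulus $\lambda$}.

Choose polynomials $z_1,\dots,z_r\notin\pp$ whose values under $\nu_\star$ form a basis of $\Gamma$. Write $\nu(z)$ for the column vector of the $\nu(z_i)$. For $\phi\in R\smallsetminus\pp$, define the row vector $\ell(\phi)\in\Q^r$ by $\nu_\star(\phi)=\ell(\phi)\,\nu_\star(z)$. The matrix $M$ with rows $\ell(z_i\circ f)$ represents multiplication by $\lambda$ on $\Gamma$. So its characteristic polynomial is $P$, and $M\nu_\star(z)=\lambda\nu_\star(z)$.

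\subsection{The residue field}
By Abhyankar's theorem there are two possibilities.
\begin{enumerate}
\item[(a)] The residue field of $\nu_\star$ is $\C$.
\item[(b)] We have $r=d-1$ and $\pp=0$, and the residue field is the function field $\C(E)$ of a smooth projective curve $E$.
\end{enumerate}
For $\phi\notin\pp$, choose $k\geq1$ with $k\ell(\phi)\in\Z^r$. Then $\phi^kz^{-k\ell(\phi)}$ has a nonzero residue. In case (b) we let $o_p(\phi)$ be $1/k$ times the order of this residue at $p\in E$. It is zero for all but finitely many $p$. In that case $f$ also induces an embedding of $\C(E)$ into itself, that is, a nonconstant morphism $\sigma\colon E\to E$. We write $e_p$ for the local degree of $\sigma$ at $p$.

In dimension two, the points of $E$ are the tangent directions at a divisorial valuation. The next lemma provides a substitute. In case (b), the phrase ``$\nu$ near $\nu_\star$'' always refers to valuations in a small enough weak neighborhood of $\nu_\star$. We let $\mathcal O\subset\operatorname{Frac}R$ be the valuation ring of $\nu_\star$, and $\psi\mapsto\bar\psi$ the residue map.

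\begin{lem}\label{lem:eta}
In case (b), one can attach to each $\nu$ near $\nu_\star$ a valuation $\eta_\nu=t(\nu)\ord_{p(\nu)}$ of $\C(E)$, with $t(\nu)\geq0$, in such a way that the following holds. For every finite-dimensional $\C$-subspace $W\subset\mathcal O$ there is $b>0$ such that, for $\nu$ near $\nu_\star$,
\begin{equation}\label{eq:eta}
\min\{\nu(\psi),b\}=\min\{\eta_\nu(\bar\psi),b\}\quad\text{for all }\psi\in W.
\end{equation}
\end{lem}

When $t(\nu)=0$, we mean that $\eta_\nu$ is the trivial valuation, and $p(\nu)$ plays no role.

\begin{proof}
Fix $u\in\mathcal O$ with $\bar u$ nonconstant. We treat those $\nu$ with $\nu(u)\geq0$; the others are treated in the same way using $1/u$. The integral closure $\bar D$ of $\C[\bar u]$ in $\C(E)$ is the coordinate ring of $\{\bar u\neq\infty\}$. Lifting generators, we obtain a finitely generated subalgebra $D\subset\mathcal O$ that contains $u$ and surjects onto $\bar D$.

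For each generator $a$ of $D$ there is a polynomial $Q$, monic in its second variable, with $\nu_\star(Q(u,a))>0$. This inequality persists for $\nu$ near $\nu_\star$ and forces $\nu(a)\geq0$. So $\nu\geq0$ on $D$. The kernel of $D\to\bar D$ is finitely generated, so there is $b_0>0$ such that $\nu\geq b_0$ on it for $\nu$ near $\nu_\star$. Thus $\min\{\nu,b_0\}$ descends to $\bar D$, and the set where it is positive is a prime ideal.

If this ideal is zero, put $t(\nu)=0$. Otherwise it defines a point $p(\nu)$. We then choose $\pi\in D$ whose residue has a simple zero there, and put $t(\nu)=\min\{\nu(\pi),b_0\}$. Every nonzero element of $\bar D$ is a power of $\bar\pi$ times a quotient of elements that do not vanish at $p(\nu)$. So in either case \eqref{eq:eta} holds on all of $D$ with $b=b_0$.

Given $W$, choose $a_0\in D$ with $\bar a_0\neq0$ and $\bar a_0\overline W\subset\bar D$. Choose a linear map $\iota\colon W\to D$ such that $\iota(\psi)$ and $a_0\psi$ have the same residue. By considering a basis of $W$, we find $0<b\leq b_0/2$ such that, for $\nu$ near $\nu_\star$, we have $\nu(a_0\psi-\iota(\psi))\geq2b$ for all $\psi\in W$, and $\nu(a_0)<b$. Then $\nu(a_0)=\eta_\nu(\bar a_0)$ and
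\[
\min\{\nu(a_0\psi),2b\}=\min\{\eta_\nu(\bar a_0\bar\psi),2b\}.
\]
Subtracting $\nu(a_0)$ gives \eqref{eq:eta}.
\end{proof}

In case (a) we set $t(\nu)=0$ for all $\nu$, and omit the terms involving it.

\begin{prop}\label{prop:local}
The functions $t$ and $p$ have the following properties.
\begin{enumerate}
\item For each $\phi\in R\smallsetminus\pp$ and all $\nu$ near $\nu_\star$,
\[
\nu(\phi)=\ell(\phi)\,\nu(z)+t(\nu)\,o_{p(\nu)}(\phi).
\]
\item There is $b>0$ such that the following holds whenever $\nu,\nu'$ are near $\nu_\star$ and $f_*\nu=c\nu'$. We have $t(\nu)>0$ if and only if $t(\nu')>0$, and in that case
\[
p(\nu')=\sigma(p(\nu)),\qquad\min\{c\,t(\nu'),b\}=\min\{e_{p(\nu)}t(\nu),b\}.
\]
\item We have $t(\nu)\to0$ as $\rho(\nu,\nu_\star)\to0$. The same holds if $\nu\to\nu_\star$ weakly while $p(\nu)$ stays in a finite set.
\end{enumerate}
\end{prop}

\begin{proof}
In case (a) only (1) needs proof. Write $k\ell(\phi)=\beta-\alpha$ with $\alpha,\beta\in\N^r$. There is $\xi\in\C^*$ with $\nu_\star(\phi^kz^\alpha-\xi z^\beta)>\nu_\star(z^\beta)$. This inequality persists near $\nu_\star$, where it gives $\nu(\phi^kz^\alpha)=\nu(z^\beta)$.

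Assume we are in case (b). For (1), apply \eqref{eq:eta} to $\psi=\phi^kz^{-k\ell(\phi)}$, noting that $\nu(\psi)<b$ near $\nu_\star$.

Next take two very ample effective divisors on $E$ with disjoint supports, and let $\overline W\subset\C(E)$ be the sum of their Riemann--Roch spaces. For any distinct $p,q\in E$, some element of $\overline W$ has a simple zero at $p$ and no zero at $q$. Hence, for $b>0$, the restriction of $\min\{t\ord_p,b\}$ to $\overline W$ determines $\min\{t,b\}$, and it determines $p$ if $t>0$. Lift $\overline W$ isomorphically to a subspace $W\subset\mathcal O$, and apply \eqref{eq:eta} to $W$ and to $f^*W$. In (2) the constant $c$ is close to $\lambda>1$. So for some $b>0$,
\[
\min\{c\,\eta_{\nu'}(\bar\psi),b\}=\min\{\nu(\psi\circ f),b\}=\min\{\eta_\nu(\bar\psi\circ\sigma),b\}\qquad(\psi\in W).
\]
Since $\ord_p(\bar\psi\circ\sigma)=e_p\ord_{\sigma(p)}(\bar\psi)$, this proves (2).

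For each $p$ choose $\psi_p\in W$ whose residue has a simple zero at $p$. Then $\nu_\star(\psi_p)=0$ and $\min\{t(\nu),b\}=\min\{\nu(\psi_{p(\nu)}),b\}$. This gives the second assertion of (3). For the first, let $\phi_0\in R$ be a common denominator for $W$. If $\rho(\nu,\nu_\star)\leq\log C$, then $\nu(\psi_p)\leq(C-C^{-1})\nu_\star(\phi_0)$ for every $p$.
\end{proof}

\section{The basin of attraction}

For a valuation $\nu$ with $\tau(\nu)<\infty$, set $c(f^n,\nu)=f^n_*\nu(\mm)$ and $f^n_\bullet\nu=f^n_*\nu/c(f^n,\nu)$. In this section we prove the following analogue of \cite[Theorem 3.1]{GR14}.

\begin{thm}\label{thm:basin}
Assume that $d\geq3$ and that \eqref{star} holds. Then $f^n_\bullet\nu\to\nu_\star$ weakly for every $\nu\in\V$ with $\tau(\nu)<\infty$.
\end{thm}

The main ingredient is that a two-sided orbit staying close to $\nu_\star$ has the same rational rank as $\nu_\star$.

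\begin{prop}\label{prop:rigid}
There is $\varepsilon>0$ with the following property. Let $(w_j)_{j\in\Z}$ be a sequence in $\V$ such that $Tw_j=w_{j+1}$ and $\rho(w_j,\nu_\star)\leq\varepsilon$ for all $j$. If $\pp=0$, assume also that $\sup_j\tau(w_j)<\infty$. Then there is $a>0$ such that, for every $j$, we have $w_j(z)=a\nu_\star(z)$ and all finite values of $w_j$ lie in $a\Gamma$.
\end{prop}

\begin{proof}
The polynomials $z_i$ are algebraically independent. If $r=d-1$ and $\pp=0$, we can therefore fix a coordinate $x\in\{x_1,\dots,x_d\}$ with $\Delta=\Jac(z_1,\dots,z_r,x)\neq0$. Take $\varepsilon$ so small that Proposition~\ref{prop:local}(1) holds on the closed $\varepsilon$-ball for the functions $z_i\circ f$, and also for $J_f$ and $\Delta$ in the situation just mentioned. By Proposition~\ref{prop:local}(3), we may further assume that part (2) applies on this ball, with neither minimum equal to $b$.

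\smallskip
\textbf{Step 1: $t(w_j)=0$ for all $j$.}
Suppose not. Then all the numbers $t_j=t(w_j)$ are positive, and they are bounded. With $p_j=p(w_j)$ we have $p_{j+1}=\sigma(p_j)$ and $\lambda t_{j+1}=e_{p_j}t_j$. Boundedness as $j\to-\infty$ requires $e_{p_j}>1$ for infinitely many $j<0$. As $\sigma$ has finitely many critical points, one of them occurs for infinitely many $j<0$. The whole sequence $(p_j)$ is then periodic, say of period $m$. Thus $t_{j+m}=e\lambda^{-m}t_j$ for some integer $e$. Boundedness in both directions gives $\lambda^m=e$, contrary to \eqref{star}.

\smallskip
\textbf{Step 2: the values of $z$.}
By Step 1, $\lambda w_{j+1}(z)=Mw_j(z)$ for all $j\in\Z$. The only eigenvalue of $M/\lambda$ on the unit circle is the simple eigenvalue $1$. Since the vectors $w_j(z)$ are bounded, they all equal $a\nu_\star(z)$ for a single $a>0$.

\smallskip
\textbf{Step 3: the other values.}
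Each $w_j$ has kernel $\pp$. If $r=\dim R/\pp$, Abhyankar's inequality finishes the proof. Otherwise $r=d-1$ and $\pp=0$. Suppose that some $w_j$, say $w_0$, takes a finite value outside $a\Gamma$. Then $w_0$ has rational rank $d$, and so does $w_j$ for every $j\leq0$. We compute $A(w_0)$ in two ways.

First, for $j<0$, apply Lemma~\ref{lem:A} to a tuple $\psi$ with independent values under $w_{j+1}$, and to $\psi\circ f$. The chain rule gives the Jacobian formula
\[
\lambda A(w_{j+1})=A(w_j)+w_j(J_f).
\]
By Steps 1 and 2, $w_j(J_f)=a\nu_\star(J_f)$. The numbers $A(w_j)$ are bounded by Lemma~\ref{lem:A}. Iterating backwards, we obtain
\begin{equation}\label{eq:Ain}
A(w_0)=\frac{a\nu_\star(J_f)}{\lambda-1}\in a\Gamma.
\end{equation}

Second, let $K=\C(z_1,\dots,z_r)$. The values of $w_0$ on $K^*$ lie in $a\Gamma$. Since $\C(x_1,\dots,x_d)$ is finite over $K(x)$, there is a nonzero $Q\in\C[z,x]$ with $w_0(Q)\notin a\Gamma$. Extend $w_0$ from $K(x)$ to $\overline K(x)$. Its values on $\overline K^*$ still lie in $a\Gamma$, so some linear factor $x-\xi$ of $Q$ has value $\beta\notin a\Gamma$. Write $Q=\sum q_i(x-\xi)^i$ with $q_i\in\overline K$. The nonzero terms have pairwise distinct values, and the least of these is attained at some $i\geq1$ because $w_0(Q)\notin a\Gamma$. Hence the derivative $Q'$ of $Q$ in $K[x]$ satisfies $w_0(Q')=w_0(Q)-\beta$. Now $\Jac(z,Q)=\Delta Q'$, so
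\[
A(w_0)=\sum_iw_0(z_i)-w_0(\Delta)+\beta.
\]
As $w_0(\Delta)=a\nu_\star(\Delta)$, this number is not in $a\Gamma$. This contradicts \eqref{eq:Ain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basin}]
By Lemma~\ref{lem:H}, the maps $s\mapsto H_s\mu$ and $s\mapsto H_s\nu$ join $\mu$ and $\nu$ to multiples of $\ord_0$. So there is a $\rho$-continuous path $\gamma\colon[0,1]\to\V$ from $\mu$ to $\nu$ along which $\tau$ is bounded. The distances $\rho(T^n\gamma(s),T^n\mu)$ are bounded uniformly in $n$ and $s$. Hence all the $T^n\gamma(s)$ lie in one weakly compact set. If $\pp=0$, the values $T^n\gamma(s)(J_f)$ are bounded too. Then \eqref{eq:tau} and $\lambda>1$ show that $\tau(T^n\gamma(s))$ is uniformly bounded.

It suffices to prove that every weak cluster point $w$ of the sequence $T^n\nu$ is a multiple of $\nu_\star$. Choose a nonprincipal ultrafilter $\omega$ on $\N$ along which $T^n\nu\to w$, and set
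\[
w_j^s=\lim_{n\to\omega}T^{n+j}\gamma(s)\qquad(j\in\Z,\ s\in[0,1]).
\]
Then $Tw_j^s=w_{j+1}^s$, $w_j^0=\nu_\star$, $w_0^1=w$, and
\begin{equation}\label{eq:equi}
\rho(w_j^s,w_j^{s'})\leq\rho(\gamma(s),\gamma(s')).
\end{equation}
If $\pp=0$, the numbers $\tau(w_j^s)$ are bounded. Let $Z$ be the set of $s$ for which there is $a>0$ with $w_j^s=a\nu_\star$ for all $j$. It contains $0$, and it is closed by \eqref{eq:equi}.

To see that $Z$ is open, take $s_0\in Z$ with constant $a_0$. By \eqref{eq:equi}, Proposition~\ref{prop:rigid} applies to the orbit $(w_j^s/a_0)_j$ for all $s$ in an interval $I$ that is a neighborhood of $s_0$ in $[0,1]$. So $w_j^s(z)=a(s)\nu_\star(z)$ for a continuous function $a(s)>0$ on $I$. Moreover, for each $\phi\notin\pp$, the continuous function $s\mapsto w_j^s(\phi)/a(s)$ takes values in the countable set $\Gamma$. It is therefore constant on $I$, equal to $\nu_\star(\phi)$. On $\pp$, both $w_j^s$ and $\nu_\star$ are infinite. Thus $I\subseteq Z$.

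We conclude that $Z=[0,1]$. In particular, $w$ is a multiple of $\nu_\star$.
\end{proof}

\section{Proof of Theorem B}

In this section \eqref{star} is not assumed. The order of a vector or matrix of power series is the least order of its entries. Let $\kappa$ be as in Theorem~\ref{thm:eigen}. We begin with an identity that trades a perturbation at one time for a perturbation at an earlier time, up to an error in $\pp$.

\begin{lem}\label{lem:trade}
There exist $m\geq1$, $h\in R\smallsetminus\pp$, and $d\times d$ matrices $Q$ and $\Theta$ with entries in $R$ and $\pp$ respectively, such that
\[
h\cdot(Df^m\circ f^m)=Df^{2m}\cdot Q+\Theta.
\]
\end{lem}

\begin{proof}
Over the field $L=\operatorname{Frac}(R/\pp)$, the rank of $Df^n$ is nonincreasing in $n$. Choose $m$ such that it is constant for $n\geq m$. Since $f$ induces an embedding of $L$ into itself, $Df^m\circ f^m$ has this same rank. Its column space contains that of $Df^{2m}=(Df^m\circ f^m)\,Df^m$, so the two column spaces are equal. Now clear denominators.
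\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We first choose constants, all depending only on $f$. By \eqref{eq:dich}, there is $C_1$ with $\ord_0(h\circ f^i)\leq C_1\lambda^i$ for all $i\geq0$. Take $B\geq\lambda^m$ with $B(\lambda^m-1)>C_1$, and put $C_2=C_1+B\lambda^{2m}$. By \eqref{eq:dich} again, there is $n_0\geq1$ with $\ord_0(\Theta\circ f^{n_0})\geq\kappa C_2\lambda^{n_0}$. Put $C_3=1+\max_{0\leq j<n_0+m}\ord_0(J_{f^j})$, and choose
\[
N>\max\{1+\kappa C_2\lambda^{n_0},\ \kappa(C_3+B\lambda)\}.
\]

Suppose that $\ord_0(g-f)\geq N$. Let $u$ be an indeterminate, and regard $G=f+u(g-f)$ as a formal germ over $\C(u)$. Its iterates have coefficients in $\C[u]$.

\smallskip
\textbf{Step 1: estimates along the orbit of $G$.}
For $\phi\in R$ let $v_i(\phi)=\ord_0(\phi\circ G^i)$. Setting $u=0$ can only raise orders, so $v_i\leq f^i_*\ord_0$. Taylor's formula
\[
\phi\circ G=\sum_\alpha\frac{u^{|\alpha|}}{\alpha!}\,\big((\partial^\alpha\phi)\circ f\big)\,(g-f)^\alpha
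\]
and the inequality $N\geq\kappa$ give $v_{i+1}\geq S_\kappa v_i$. By Theorem~\ref{thm:eigen}(1),
\begin{equation}\label{eq:cG}
\lambda^i/\kappa\leq c(G^i)\leq\lambda^i.
\end{equation}
Define $\Theta'$ by the identity
\begin{equation}\label{eq:tradeG}
h\cdot(DG^m\circ G^m)=DG^{2m}\cdot Q+\Theta'.
\end{equation}
Then $\ord_0(\Theta'-\Theta)\geq N-1$, so $\ord_0(\Theta'\circ G^{n_0})\geq\kappa C_2\lambda^{n_0}$. Together with \eqref{eq:cG}, this gives
\begin{equation}\label{eq:bounds}
\ord_0(h\circ G^i)\leq C_1\lambda^i,\qquad\ord_0(\Theta'\circ G^i)\geq C_2\lambda^i\qquad(i\geq n_0).
\end{equation}

\smallskip
\textbf{Step 2: a maximum principle.}
Fix $n\geq1$. For $0\leq j\leq n$ let
\[
\Pi_j=DG^{n-j}\circ G^j,\qquad q_j=\ord_0(\Pi_j)+B\lambda^j.
\]
Since $\Pi_j\,DG^j=DG^n\neq0$, each $q_j$ is finite. Suppose that $n_0+m\leq j\leq n-m$. Compose \eqref{eq:tradeG} with $G^{j-m}$ and multiply on the left by $\Pi_{j+m}$. By the chain rule,
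\[
(h\circ G^{j-m})\,\Pi_j=\Pi_{j-m}\,(Q\circ G^{j-m})+\Pi_{j+m}\,(\Theta'\circ G^{j-m}).
\]
Hence \eqref{eq:bounds} yields
\[
\ord_0(\Pi_j)+C_1\lambda^{j-m}\geq\min\{\ord_0(\Pi_{j-m}),\ \ord_0(\Pi_{j+m})+C_2\lambda^{j-m}\}.
\]
By the choice of $B$ and $C_2$, this implies $q_j>\min\{q_{j-m},q_{j+m}\}$.

The least of the $q_j$ is therefore attained at an index with $j>n-m$ or $j<n_0+m$. In the first case $q_j\geq B\lambda^{n-m}\geq\lambda^n\geq c(G^n)$. In the second case, the identity $J_{G^j}\Pi_j=DG^n\operatorname{adj}(DG^j)$ and the inequality $\ord_0(J_{G^j})\leq\ord_0(J_{f^j})$ give $q_j\geq c(G^n)-C_3$. We have shown that
\[
\ord_0(\Pi_j)\geq c(G^n)-C_3-B\lambda^j\qquad(0\leq j\leq n).
\]

\smallskip
\textbf{Step 3: differentiating in $u$.}
We have
\[
\partial_uG^n=\sum_{j=1}^n\Pi_j\cdot\big((g-f)\circ G^{j-1}\big).
\]
The $j$-th term has order at least $c(G^n)-C_3-B\lambda^j+N\lambda^{j-1}/\kappa$, which is greater than $c(G^n)$. So the lowest homogeneous part of $G^n$ does not depend on $u$. Setting $u=0$ and $u=1$ proves the theorem.
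\end{proof}

\section{Proof of Theorem A}

We prove a more precise statement. Say that a polynomial $\sum a_iX^i$ \emph{eventually annihilates} a sequence $(y_n)$ if $\sum a_iy_{n+i}=0$ for all large $n$.

\begin{thm}\label{thm:precise}
Let $d\geq3$, and let $f$ be a dominant superattracting germ satisfying \eqref{star}. Then the monic minimal polynomial $P$ of $c_\infty$ has integer coefficients and degree $d-1$ or $d$. Let $\nu\in\V$ satisfy $\tau(\nu)<\infty$, let $\fa\subseteq R$ be a nonzero ideal, and put $y_n=f^n_*\nu(\fa)$.
\begin{enumerate}
\item If $\deg P=d$, then $P$ eventually annihilates $(y_n)$.
\item If $\deg P=d-1$, then $(X^m-e)P(X)$ eventually annihilates $(y_n)$ for some integers $m,e\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\nu_n=f^n_\bullet\nu$ and $c_n=c(f^n,\nu)$. By Theorem~\ref{thm:basin}, $\nu_n\to\nu_\star$. For large $n$ put $a_n=f^n_*\nu(z)$, $t_n=c_nt(\nu_n)$ and $p_n=p(\nu_n)$.

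Assume first that $\fa\not\subseteq\pp$, and fix finitely many generators of $\fa$. Let $\phi_1,\dots,\phi_k$ be those with $\nu_\star(\phi_i)=\nu_\star(\fa)$. They all have the same vector $\ell=\ell(\phi_i)$, and one of them computes $\nu_n(\fa)$ when $n$ is large. Proposition~\ref{prop:local}(1) gives, for large $n$,
\begin{equation}\label{eq:system}
a_{n+1}=Ma_n+t_n\big(o_{p_n}(z_i\circ f)\big)_{1\leq i\leq r},\qquad y_n=\ell\,a_n+t_n\min_io_{p_n}(\phi_i).
\end{equation}
By Proposition~\ref{prop:local}(2), either $t_n=0$ for all large $n$, or $t_n>0$ and $p_{n+1}=\sigma(p_n)$ for all large $n$.

\smallskip
\textbf{Case 1:} $t_n$ is eventually zero, or the orbit $(p_n)$ is infinite. This includes the case $\deg P=d$. The terms of \eqref{eq:system} involving $t_n$ then vanish for large $n$, because each function $p\mapsto o_p(\phi)$ has finite support. Since $P(M)=0$, the polynomial $P$ eventually annihilates $(y_n)$.

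\smallskip
\textbf{Case 2:} $t_n>0$ and $(p_n)$ is eventually periodic, of period $m$. By Proposition~\ref{prop:local}(3), $t(\nu_n)\to0$. We have $f_*\nu_n=(c_{n+1}/c_n)\nu_{n+1}$ with $c_{n+1}/c_n\to\lambda$. So Proposition~\ref{prop:local}(2) gives $t_{n+1}=e_{p_n}t_n$ for large $n$. Let $e$ be the product of the local degrees along the cycle. Then $X^m-e$ eventually annihilates the terms of \eqref{eq:system} involving $t_n$. Hence $a_n'=a_{n+m}-ea_n$ satisfies
\[
a'_{n+1}=Ma'_n,\qquad y_{n+m}-ey_n=\ell\,a_n'
\]
for large $n$. It follows that $(X^m-e)P(X)$ eventually annihilates $(y_n)$.

\smallskip
Now assume that $\fa\subseteq\pp$. Then $\pp\neq0$, so Abhyankar's inequality gives $r=\dim R/\pp=d-1$. Thus $\pp=(h)$ is principal, the residue field is $\C$, and Case 1 applies to every ideal not contained in $\pp$. Write $\fa=h^i\fa'$ with $\fa'\not\subseteq\pp$, and $h\circ f=h^eh'$ with $e\geq1$ and $h'\notin\pp$. Then
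\[
y_n=i\,f^n_*\nu(h)+f^n_*\nu(\fa'),\qquad f^{n+1}_*\nu(h)-e\,f^n_*\nu(h)=f^n_*\nu(h').
\]
So $(X-e)P(X)$ eventually annihilates $(y_n)$.

It remains to show that $P\in\Z[X]$. Taking $\nu=\ord_0$ and $\fa=\mm$, we see that $\sum c(f^n)X^n$ is a rational function. Its coefficients are positive and its radius of convergence is $1/\lambda$, so it has a pole at $1/\lambda$. By Fatou's lemma, the reciprocals of the poles of a rational power series with integer coefficients are algebraic integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The case $d=2$ is \cite[Theorem A]{GR14}. For $d\geq3$, apply Theorem~\ref{thm:precise} with $\nu=\ord_0$ and $\fa=\mm$. If $\deg P=d$, the relation already has order $d$. If $\deg P=d-1$, let $P_m$ be the minimal polynomial of $\lambda^m$. Then $P(X)$ divides $P_m(X^m)$. So the monic integer polynomial $(X-e)P_m(X)$, of degree $d$, eventually annihilates $(c(f^{mn}))_n$.
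\end{proof}

\section{Examples}

A matrix $L$ with entries in $\N$, nonzero determinant and rows $L_1,\dots,L_d$ defines a dominant monomial germ $f=(x^{L_1},\dots,x^{L_d})$. The orders of the components of $f^n$ are the coordinates of $L^n\mathbf 1$, where $\mathbf 1=(1,\dots,1)^t$. We will arrange that the two smallest coordinates have the same leading term and an oscillating difference. Here is the simplest instance.

\begin{ex}
Let $f(x,y,z)=(x^2z^2,\,x^5y,\,y^2z^5)$. Its matrix has eigenvalues $6$ and $1\pm2i$, and the positive eigenvector $(1,1,2)$. The components of $f$, $f^2$ and $f^3$ have orders $(4,6,7)$, $(22,26,47)$ and $(138,136,287)$. If $y_n$ is the order of the first component of $f^n$, then for large $n$
\[
c(f^n)=y_n+\min\{0,\operatorname{Im}(1+2i)^n\}.
\]
This is the case $k=1$, $B=(6)$ of the following construction.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thmC}]
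Let $k=\deg\lambda\leq d-2$, and let $C$ be the companion matrix of $\lambda$. Then $C^m/\lambda^m$ converges to a projection $y\mapsto\chi(y)v$, where $Cv=\lambda v$ and $\chi(v)=1$. The vector $v$ lies on no rational hyperplane. Choose a rational simplicial cone that contains $v$ in its interior and on whose nonzero points $\chi$ is positive, and subdivide it into unimodular cones. One of these contains $v$ in its interior, and we use its generators as a basis of $\Z^k$. In this basis all entries of $C^m$ tend to $+\infty$. The coordinates of $v$ are positive and distinct, and we may assume that $v_1$ is the smallest. Take any $m$ such that all entries of $B=C^m$ are at least $6$, and fix an integer $b>\lambda^m$.

For $y\in\R^d$, write $By$ for the image under $B$ of the first $k$ coordinates. Define $L$ by
\begin{align*}
(Ly)_1&=(By)_1-4y_1+2y_{k+2},\\
(Ly)_{k+1}&=(By)_1-y_1+y_{k+1},\\
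(Ly)_{k+2}&=2(By)_1-12y_1+2y_{k+1}+5y_{k+2},
\end{align*}
together with $(Ly)_j=(By)_j$ for $2\leq j\leq k$ and $(Ly)_j=by_j$ for $j>k+2$. The entries of $L$ are nonnegative integers. The linear form
\[
\zeta(y)=(y_{k+1}-y_1)+i(y_{k+2}-2y_1)
\]
satisfies $\zeta(Ly)=(1+2i)\zeta(y)$ and $\zeta(\mathbf 1)=-i$. On the subspace $\{\zeta=0\}$ of $\R^{k+2}$, the matrix $L$ acts as $B$. So $L$ is invertible, and on $\R^{k+2}$ it has the simple dominant eigenvalue $\lambda^m\geq6$, with positive eigenvector $(v,v_1,2v_1)$.

The first $k+2$ coordinates of $\lambda^{-mn}L^n\mathbf 1$ thus converge to a positive multiple of this eigenvector, and the others tend to infinity. The monomial germ $f$ defined by $L$ therefore has $c_\infty=\lambda^m$, and for large $n$
\[
c(f^n)=\min\{(L^n\mathbf 1)_1,(L^n\mathbf 1)_{k+1}\}=(L^n\mathbf 1)_1+\min\{0,\operatorname{Im}(1+2i)^n\}.
\]

Suppose that $c(f^{qn})$ eventually satisfies a linear recursion relation. Then so does the sequence $\min\{0,\operatorname{Im}(1+2i)^{qn}\}$. By the Skolem--Mahler--Lech theorem, the set of $n$ where it vanishes is eventually periodic. However, $(1+2i)/(1-2i)=(-3+4i)/5$ is not an algebraic integer, so the argument of $1+2i$ is an irrational multiple of $\pi$. Hence $\operatorname{Im}(1+2i)^{qn}$ takes both signs infinitely often on every arithmetic progression, a contradiction.

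Finally, let $g=f+(x_1^N,\dots,x_d^N)$ with $N>\deg f$. This polynomial map is proper, so its germ at $0$ is finite. For large $N$, Theorem~\ref{thmB} gives $c(g^n)=c(f^n)$ for all $n$. The germ $g$ has all the required properties.
\end{proof}

\begin{thebibliography}{CAR}

\bibitem[Abh]{Abh} S.~Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. \textbf{78} (1956), 321--348.

\bibitem[BK]{BK} E.~Bedford and K.~Kim, \emph{Linear recurrences in the degree sequences of monomial mappings}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 1369--1375.

\bibitem[Ber]{Ber} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. \textbf{33}, Amer. Math. Soc., 1990.

\bibitem[CAR]{CAR} E.~Casas-Alvero and J.~Ro\'e, work on iterated inverse images of plane curve singularities, as cited in the introduction of \cite{GR14}.

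\bibitem[DF]{DF} N.-B.~Dang and C.~Favre, \emph{Spectral interpretations of dynamical degrees and applications}, Ann. of Math. \textbf{194} (2021), 299--359.

\bibitem[FJ]{FJ} C.~Favre and M.~Jonsson, \emph{Eigenvaluations}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 309--349.

\bibitem[Fer]{Fer} R.~Ferguson, \emph{Irreducible polynomials with many roots of equal modulus}, Acta Arith. \textbf{78} (1997), 221--225.

\bibitem[GR14]{GR14} W.~Gignac and M.~Ruggiero, \emph{Growth of attraction rates for iterates of a superattracting germ in dimension two}, Indiana Univ. Math. J. \textbf{63} (2014), 1195--1234.

\bibitem[GR21]{GR21} W.~Gignac and M.~Ruggiero, \emph{Local dynamics of non-invertible maps near normal surface singularities}, Mem. Amer. Math. Soc. \textbf{272} (2021), no.~1337.

\bibitem[HP]{HP} B.~Hasselblatt and J.~Propp, \emph{Degree-growth of monomial maps}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 1375--1397.

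\bibitem[Jon]{Jon} M.~Jonsson, \emph{Dynamics on Berkovich spaces in low dimensions}, in Berkovich spaces and applications, Lecture Notes in Math. \textbf{2119}, Springer, 2015, 205--366.

\bibitem[JM]{JM} M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem[LN]{LN} B.~Lemmens and R.~Nussbaum, \emph{Nonlinear Perron--Frobenius theory}, Cambridge Tracts in Math. \textbf{189}, Cambridge Univ. Press, 2012.

\bibitem[Shi]{Shi} T.~Shibata, \emph{Attraction rates of local endomorphisms of two-dimensional regular local rings}, preprint (2026), arXiv:2612.16557.

\end{thebibliography}

\end{document}
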